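\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm1}{Theorem 1}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CH}{CH^n(X)_{\deg 0}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\reg}{{\rm reg}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short construction of the universal regular quotient]
{A short construction of the universal regular quotient of the Chow group
of 0-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
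\maketitle

Fix an algebraically closed field $k$ of any characteristic and a reduced
projective $k$-scheme $X$ of dimension $n$, which may have several
components, of different dimensions. When $X$ is smooth and connected, its
Albanese variety (see \cite{La}, \cite{Se1}) is the largest algebraic
quotient of the Chow group of 0-cycles of degree zero. Roitman \cite{R}
showed that the two groups agree as soon as the Chow group is finite
dimensional in Mumford's sense \cite{M}.

For singular $X$ one uses the Chow group $CH^n(X)$ of Levine and Weibel
\cite{LW}. On a curve this is the Picard group, so linear groups have to
be admitted as quotients along with abelian varieties. Esnault, Srinivas
and Viehweg extended both classical results to this setting. We give a
short proof of their theorem. Its terms are explained in \ref{regular}
and \ref{fd}.

\begin{thm1}[{\cite[Theorem 1]{ESV}}] \
\begin{enumerate}
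\item[(i)] There is a regular homomorphism $\varphi:\CH\to A^n(X)$ onto a
smooth connected commutative algebraic group with the following property.
Every regular homomorphism from $\CH$ to a smooth commutative algebraic
group $G$ equals $h\circ\varphi$ for a unique homomorphism of algebraic
groups $h:A^n(X)\to G$.
\item[(ii)] If $k$ is a universal domain, then $\varphi$ is bijective if
and only if $CH^n(X)$ is finite dimensional.
\item[(iii)] For each algebraically closed extension $K$ of $k$ there is a
canonical isomorphism $A^n(X_K)\cong A^n(X)_K$.
\end{enumerate}
\end{thm1}

The main difficulty is to bound the regular quotients. In
\cite[\S\S5--6]{ESV} this is done by degenerating complete intersection
curves of high degree, estimating the linear part of their Picard groups,
and treating the abelian and the linear part of $G$ separately. That proof
also uses relative Picard spaces and the moving lemma of Biswas and
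Srinivas \cite{BiS}, and for (iii) it builds a descent datum over a
parameter space. Russell found a second proof of (i), in characteristic
zero in \cite{Ru1} and in general in \cite{Ru2}. It identifies the dual of
$A^n(X)$ as well, and it rests on the duality of 1-motives with unipotent
part, on formal groups of divisors and on local symbols. The description
of $A^n(X)$ over ${\mathbb C}$ by Deligne cohomology
\cite[Theorem 2]{ESV} is a separate result, which we neither use nor
reprove.

The proof below needs none of these tools. We map $X$ finitely onto
$\PP^n$ and consider the curves lying over lines. The 1-forms which are
sections of the dualizing sheaf on all these curves are determined by a
finite jet, so finitely many curves detect them. A regular homomorphism
which vanishes on the product $J$ of the Jacobians of those curves
therefore has differential zero. In positive characteristic it can then be
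divided by Frobenius indefinitely, and so it is zero in every
characteristic. Thus all regular quotients are quotients of the one group
$J$. Part (i) follows because $J$ is noetherian, and part (iii) because the
smallest kernel in $J_K$ is stable under $\Aut(K/k)$.

Several ingredients have earlier sources. Controlling Albanese maps by
1-forms and Frobenius goes back to Igusa \cite{I} and Serre \cite{Se1}.
In characteristic zero, Faltings and W\"ustholz \cite{FW} construct
universal groups from finite dimensional spaces of forms. Over
${\mathbb C}$, forms are tested on the curves over lines in
\cite[\S3]{ESV}. That one curve generates all regular quotients in
characteristic zero is \cite[6.4]{ESV}; see also \cite{Ru3}. Galois
descent of universal regular homomorphisms appears in \cite{Ru2} and
\cite{ACV}. For (ii) we keep the countability arguments of \cite{R},
\cite{S} and \cite[\S7]{ESV}. They are completed here by a lifting
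statement, proposition~\ref{lift}, which makes the moving lemma
unnecessary.

Section 1 contains the definitions and the properties of projections. The
group $J$ is found in section 2. Parts (i) and (iii) are proved in
section 3, and part (ii) in section 4.

\section{Chow groups, regular homomorphisms and projections}

For $n=0$ there is nothing to prove, so let $n\geq 1$. Points of varieties
are closed points, and a map of point sets is called a morphism if it is
induced by one. \emph{Algebraic groups} are smooth, commutative and of
finite type. We use the following standard facts about them
(\cite[Ch.~5]{Mi}, \cite[I.1.3, I.2.2]{Bo}). The quotient by a closed
subgroup scheme is an algebraic group, and its formation commutes with
field extensions. A homomorphism $\psi:J\to G$ identifies the quotient of
$J$ by the scheme-theoretic kernel with a closed subgroup of $G$. An
irreducible subvariety through $0$ generates a closed connected subgroup.
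A connected group is the sum of any two dense constructible subsets.

Let $U=X_\reg$ be the set of points at which $X$ is smooth of dimension
$n$. Let $U_1,\ldots,U_r$ be its components, and put $X_\sing=X-U$.

\begin{defn}\label{chow}
A \emph{Cartier curve} is a closed subscheme $C\subset X$ of pure
dimension one, possibly non-reduced, such that $C\cap X_\sing$ is finite
and the ideal of $C$ at each point of this set is generated by a regular
sequence of length $n-1$. Let $\nu_j:D_j\to C$ be the normalizations of
its reduced components and $m_j$ their multiplicities. For a unit $f$ on a
dense open subscheme of $C$ containing $C\cap X_\sing$, put
$f_j=f\circ\nu_j$ and
\begin{equation}\label{divisor}
(f)_C=\sum_j m_j\,\nu_{j*}\dv(f_j).
\end{equation}
These cycles generate a subgroup $R^n(X)$ of the free abelian group on the
points of $U$, and $CH^n(X)$ is the quotient. Each $(f)_C$ has degree zero
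on every $U_i$. The classes with this property form the subgroup $\CH$.
\end{defn}

By \cite[A.2.7, A.3.1]{Ful}, formula (\ref{divisor}) agrees with the
definition by lengths in \cite{ESV}. Choose base points $o_i\in U_i$ and
define $\gamma:U\to\CH$ by $\gamma(x)=[x]-[o_i]$ for $x\in U_i$.

\begin{defn}\label{regular}
A homomorphism $\phi$ from $\CH$ to the points of an algebraic group $G$
is \emph{regular} if $\phi\circ\gamma:U\to G$ is a morphism.
\end{defn}

This does not depend on the base points. Regular homomorphisms correspond
to the morphisms $\alpha:U\to G$ which vanish at the $o_i$ and whose linear
extension to cycles kills $R^n(X)$.

We first record that rational equivalences spread out (compare
\cite[4.2]{LW} and \cite[6.7]{ESV}). This is needed only for (ii) and
(iii).

\begin{lemma}\label{spread}
Let $K\supset k$ be algebraically closed, let $n_1,\ldots,n_m$ be integers,
and let $x=(x_1,\ldots,x_m)\in U^m(K)$ satisfy $\sum n_ix_i\in R^n(X_K)$.
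Then there is a constructible subset $T\subset U^m$ with $x\in T(K)$, such
that $\sum n_ix'_i\in R^n(X_L)$ for every algebraically closed
$L\supset k$ and every $x'\in T(L)$.
\end{lemma}

\begin{proof}
Write $\sum n_ix_i$ as a finite sum of cycles $(f)_C$. For each summand
consider the curve $C$, the unit $f$ with its domain, the maps
$\nu_j:D_j\to C$ and $f_j:D_j\to\PP^1$, and the zeros and poles of the
$f_j$. Choose also finitely many affine open sets covering
$C\cap(X_K)_\sing$, each with a regular sequence generating the ideal of
$C$. These finitely many objects and the $x_i$ are defined over a finitely
generated $k$-subalgebra $R$ of $K$ (\cite[\S8]{EGA}).

After shrinking $S=\Spec R$, the $D_j$ are smooth and projective over $S$
with connected geometric fibres, and each $\dv(f_j)$ is a linear
combination of sections. Our relation, expanded by (\ref{divisor}), is
then an identity between formal sums of sections of $U\times S\to S$.
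Apply generic flatness to the successive quotients by the regular
sequences, and to the graded pieces of $\sO_C$ for the powers of its
nilradical. This shows that, over a dense open subset of $S$, the
sequences stay regular in the geometric fibres and the multiplicities
$m_j$ do not change.

The remaining conditions on a fibre are that the $D_j$ map birationally
onto the distinct reduced components of $C$, that $C\cap X_\sing$ is
finite and covered by the chosen affine sets, and that the domain of $f$
is dense and contains $C\cap X_\sing$. These are constructible conditions
(\cite[\S9]{EGA}) which hold at the generic point. After shrinking $S$
again, every geometric fibre is therefore a rational equivalence. Let $T$
be the image of $x:S\to U^m$. Each point of $T(L)$ lifts to $S(L)$, which
proves the lemma.
\end{proof}

\begin{notations}\label{lines}
For a finite morphism $\pi:X\to\PP^n$, let $P\subset\PP^n$ be the open set
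of points $y$ such that $\pi^{-1}(y)\subset U$ and $\pi$ is \'etale along
$\pi^{-1}(y)$. We call $\pi$ a \emph{projection} if $P\neq\emptyset$. In
that case $U^\circ=\pi^{-1}(P)$ is dense in $U$.

Let $X'$ be the reduced closure of $U$. Let $\Sigma\subset X'$ be the
closed set of points at which $X'$ is not Cohen--Macaulay or meets a
component of $X$ of dimension $<n$. Then $\dim\Sigma\leq n-2$ and
$\Sigma\cap U=\emptyset$. A line $\ell\subset\PP^n$ is \emph{good} if it
meets $P$ and misses $\pi(\Sigma)$. For such a line put
\[
C_\ell=X'\times_{\PP^n}\ell,\qquad B_\ell=C_\ell\cap U^\circ .
\]
The good lines form a dense open subset of the Grassmannian. For any
$y\in P$, the line joining $y$ to a general point is good, because the
cone over $\pi(\Sigma)$ with vertex $y$ has dimension $<n$.
\end{notations}

\begin{lemma}\label{projection}
Let $V\subset U$ be open and dense, and let $x\in U$. There is a
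projection with $\pi(x)\in P$ and $\pi^{-1}(\pi(x))\subset V\cup\{x\}$.
\end{lemma}

\begin{proof}
Embed $X$ in a projective space. The quadrics through $x$ define an
embedding of $X-\{x\}$, and their differentials span the cotangent space
at $x$. Since $\dim(X-V)<n$, Bertini's theorem shows that $n$ general such
quadrics $s_1,\ldots,s_n$ cut $X$ transversally in a finite subset of
$V\cup\{x\}$. Choose a quadric $s_0$ with no zero on this subset. Then
$\pi=(s_0:\cdots:s_n)$ is a morphism on $X$, and it is finite because
$\pi^*\sO(1)$ is ample. Its fibre over $\pi(x)=(1:0:\cdots:0)$ is as
required.
\end{proof}

\begin{lemma}\label{fibres}
Let $\pi$ be a projection.
\begin{enumerate}
\item[(a)] For a good line $\ell$, the scheme $C_\ell$ is a reduced
Cartier curve. Each of its components maps onto $\ell$, and $B_\ell$ is
smooth and dense in it.
\item[(b)] The class of the cycle $\pi^{-1}(y)$ in $CH^n(X)$ is the same
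for all $y\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $C_\ell$ the scheme $X$ equals $X'$ and is Cohen--Macaulay, so $\pi$
is flat there. Hence local equations of $\ell$ pull back to a regular
sequence. Moreover $C_\ell\to\ell$ is finite, flat, and \'etale over
$\ell\cap P$. This gives (a).

If $y,y'\in P$ lie on a good line $\ell$, pull back a function on $\ell$
with divisor $y-y'$. We get a function $f$ with
$(f)_{C_\ell}=\pi^{-1}(y)-\pi^{-1}(y')$. Any two points of $P$ are joined
by good lines to a general third one, and (b) follows.
\end{proof}

In the next proof a point is moved by passing to the rest of its fibre
under a projection, as in Chow's classical moving argument.

\begin{prop}\label{lift}
Let $G$ be an algebraic group and $M$ an abstract abelian group. Let
$\phi:\CH\to M$ and $\rho:G(k)\to M$ be homomorphisms, and assume that
$\ker\rho$ contains no infinite constructible subset. Suppose that, on a
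dense open $V\subset U$, there is a morphism $\mu:V\to G$ with
$\rho\circ\mu=\phi\circ\gamma|_V$. Then $\phi=\rho\circ\tilde\phi$ for a
regular homomorphism $\tilde\phi:\CH\to G$.
\end{prop}

\begin{proof}
By the assumption on $\ker\rho$, a morphism from an irreducible variety to
$G$ is constant whenever its composite with $\rho$ is constant.

We first extend $\mu$ to $U$. Given $x\in U$, take $\pi$ as in
lemma~\ref{projection}. The complement of the diagonal in
$U^\circ\times_PU^\circ$ is finite and \'etale over the first factor, and
its fibre over $x$ lies in $V$. So on a connected open neighbourhood
$O\subset U^\circ$ of $x$ we have a morphism
\[
\tau:O\longrightarrow G,\qquad
\tau(w)=\sum_{\pi(w')=\pi(w),\ w'\neq w}\mu(w').
\]
By lemma~\ref{fibres}(b), $\phi\gamma+\rho\tau$ is constant on $O$. Thus
$\rho\circ(\mu+\tau)$ is constant on $O\cap V$, and $\mu+\tau$ has a
constant value $a$ there. The morphism $a-\tau$ extends $\mu$ to $O$, and
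$\rho\circ(a-\tau)=\phi\gamma$ on all of $O$. These local extensions agree
on dense open sets, so they glue. We may now assume that $V=U$.

Next we show that $\mu$ kills each cycle $(f)_C$. Let $E\subset k^*$ be
the finite set of values taken by $f$ on $C\cap X_\sing$ and by those
$f_j$ which are constant. For $t\in\PP^1-E$ put
$z_t=\sum m_j\,\nu_{j*}f_j^*(t)$, summing over the non-constant $f_j$.
This is a cycle on $U$, and $z_t-z_\infty=(f-t)_C$ for $t\neq\infty$.
Hence $\rho(\mu(z_t))$ is independent of $t$. The map $t\mapsto\mu(z_t)$
is a morphism, since $t\mapsto f_j^*(t)$ is a morphism to a symmetric
power of the smooth curve $\nu_j^{-1}(U)$. It is therefore constant, and
$\mu((f)_C)=\mu(z_0)-\mu(z_\infty)=0$.

So $\mu$ induces a homomorphism $\tilde\phi$ on $\CH$. It is regular and
satisfies $\rho\tilde\phi=\phi$.
\end{proof}

\begin{rmk}
Take $M=G(k)$ and $\rho={\rm id}$. The proposition then says that $\phi$
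is regular as soon as $\phi\circ\gamma$ is a morphism on some dense open
subset of $U$. Thus the variants of the definition listed in
\cite[1.13]{ESV} all agree with \ref{regular}.
\end{rmk}

\section{Picard groups of the curves over lines}

Fix a projection $\pi$. For a good line $\ell$ put
$J_\ell=\Pic^0(C_\ell)$. By \cite[8.2, 8.4, 9.2]{BLR} this is a connected
algebraic group with Lie algebra $H^1(C_\ell,\sO)$, and its formation
commutes with field extensions. Its points are the classes of invertible
sheaves of degree zero on each irreducible component.

Choose a point $b_0$ on each component of $B_\ell$, and let
$\vartheta:B_\ell\to J_\ell$ be the Abel map $b\mapsto\sO(b-b_0)$. As for
smooth curves, one has an isomorphism
\begin{equation}\label{abel}
\vartheta^*:\{\text{invariant 1-forms on }J_\ell\}
\stackrel{\cong}{\longrightarrow}
H^0(C_\ell,\omega_{C_\ell})\subset H^0(B_\ell,\Omega^1_{B_\ell}),
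\end{equation}
where $\omega_{C_\ell}$ is the dualizing sheaf (compare
\cite[Ch.~V]{Se2}). Indeed, deforming a local equation $t$ of $b$ to
$t-\epsilon$ multiplies it by $1-\epsilon/t$. So $d\vartheta$ sends
$\partial/\partial t$ to the class in $H^1(C_\ell,\sO)$ of the principal
part $-1/t$. Under Serre duality this class is, up to sign, the evaluation
of sections of $\omega_{C_\ell}$ at $b$.

By (\ref{abel}), the tangent lines of $B_\ell$ span the Lie algebra of
$J_\ell$. Hence there is a product $T_\ell$ of $\dim J_\ell$ components of
$B_\ell$, with repetitions allowed, such that the sum of the Abel maps
$T_\ell\to J_\ell$ is \'etale on a non-empty open set $T_\ell^\circ$. In
particular,
\begin{equation}\label{onto}
\text{the sum map }T_\ell\times T_\ell\longrightarrow J_\ell
\text{ is surjective.}
\end{equation}

\begin{lemma}\label{gysin}
There is a homomorphism $\eta_\ell:J_\ell(k)\to\CH$ with
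$\eta_\ell(\sO(D))=[D]$ for divisors $D$ supported on $B_\ell$. If
$\phi:\CH\to G$ is regular, then $\phi\circ\eta_\ell$ is a homomorphism of
algebraic groups.
\end{lemma}

\begin{proof}
(Compare \cite[1.8, 1.12]{ESV}.) An invertible sheaf on $C_\ell$ is
trivial on a dense open neighbourhood of the finite set $C_\ell-B_\ell$,
so it is of the form $\sO(D)$ with $D$ supported on $B_\ell$. Two choices
of $D$ differ by the divisor of a function which is a unit along
$C_\ell-B_\ell$, hence by an element of $R^n(X)$. This defines
$\eta_\ell$.

The composite of $\psi=\phi\eta_\ell$ with $T_\ell^\circ\to J_\ell$ is a
morphism, because $\phi$ is regular. Its two pull-backs to the reduced
scheme $T_\ell^\circ\times_{J_\ell}T_\ell^\circ$ agree on points, so they
are equal. By \'etale descent $\psi$ is a morphism on a non-empty open
subset of $J_\ell$, and by translation it is a morphism everywhere.
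\end{proof}

Let $W$ be the space of forms $\theta\in H^0(U,\Omega^1_U)$ whose
restriction to $B_\ell$ lies in $H^0(C_\ell,\omega_{C_\ell})$ for every
good line $\ell$. If $\phi:\CH\to G$ is regular, then on each component of
$B_\ell$ the map $\phi\gamma$ is a translate of
$\phi\eta_\ell\vartheta$. Lemma~\ref{gysin} and (\ref{abel}) give
\begin{equation}\label{inW}
(\phi\circ\gamma)^*\omega\in W\quad
\text{for every invariant 1-form $\omega$ on $G$.}
\end{equation}

\begin{lemma}\label{forms}
The space $W$ is finite dimensional.
\end{lemma}

\begin{proof}
Choose $e>0$ such that $(\pi_*\sO_X)(e)$ is globally generated. For every
good line, its quotient $(\pi_*\sO_{C_\ell})(e)$ is a globally generated
sheaf on $\ell\cong\PP^1$, and so has no $H^1$. By duality on $C_\ell$,
\begin{equation}\label{vanish}
H^0(C_\ell,\omega_{C_\ell}\otimes\pi^*\sO(-e))=0.
\end{equation}
Choose $y_1,\ldots,y_n\in P$ spanning a hyperplane of $\PP^n$. We show
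that the map
\[
W\longrightarrow\bigoplus_{x\in\pi^{-1}\{y_1,\ldots,y_n\}}
\Omega^1_{U,x}/{\mathfrak m}_x^e\,\Omega^1_{U,x}
\]
is injective. Let $\theta$ be in its kernel. By (\ref{vanish}), $\theta$
restricts to zero on $B_\ell$ for each good line $\ell$ through one of the
$y_j$. For a general point $y\in P$, the $n$ lines joining $y$ to the
$y_j$ are good, and their directions span the tangent space at $y$. As
$\pi$ is \'etale over $y$, the form $\theta$ vanishes at every point of
$\pi^{-1}(y)$. Hence $\theta=0$.
\end{proof}

\begin{prop}\label{key}
Let $\Lambda$ be a set of good lines which is dense in the Grassmannian.
There are $\ell_1,\ldots,\ell_s\in\Lambda$ with the following property.
Put $J=\prod J_{\ell_j}$ and $\eta=\sum\eta_{\ell_j}:J(k)\to\CH$. Then
every regular homomorphism $\phi:\CH\to G$ has the same image as
$\phi\circ\eta$.
\end{prop}

\begin{proof}
The pairs $(x,\ell)$, with $x\in U^\circ$ and $\ell$ any line through
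$\pi(x)$, form the bundle of tangent directions of $U^\circ$. This bundle
is smooth over the Grassmannian, so the pairs with $\ell\in\Lambda$ are
dense in it. A 1-form on $U$ which restricts to zero on $B_\ell$ for all
$\ell\in\Lambda$ is therefore zero. By lemma~\ref{forms} we can choose
$\ell_1,\ldots,\ell_s\in\Lambda$ such that
\begin{equation}\label{detect}
W\longrightarrow\bigoplus_{j=1}^sH^0(B_{\ell_j},\Omega^1_{B_{\ell_j}})
\quad\text{is injective.}
\end{equation}

By lemma~\ref{gysin} the image of $\phi\eta$ is a closed subgroup of $G$.
Dividing by it, we are reduced to showing that $\phi\eta=0$ implies
$\phi=0$. If $\phi\eta=0$, then $\alpha=\phi\gamma$ is locally constant on
each $B_{\ell_j}$. By (\ref{inW}) and (\ref{detect}), $\alpha^*\omega=0$
for all invariant forms $\omega$. These generate $\Omega^1_G$, so
$d\alpha=0$. In characteristic zero it follows that $\alpha$ is constant
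on each $U_i$.

In characteristic $p>0$, write $G=G_1^{(p)}$, which is possible since $k$
is perfect. The relative Frobenius $F:G_1\to G$ is a homomorphism and a
homeomorphism, and it identifies $\sO_G$ with $\sO_{G_1}^p$. A local
function on the smooth variety $U$ with zero differential is a $p$-th
power. Hence the rule $\alpha_1^*(g)=(\alpha^*(g^p))^{1/p}$ defines a
$k$-morphism $\alpha_1:U\to G_1$ with $\alpha=F\alpha_1$. This says that
the homomorphism $\phi_1=F^{-1}\circ\phi$ is again regular.

Since $\phi_1\eta=0$, the argument can be repeated, and $\alpha$ factors
through every iterate of Frobenius. The functions pulled back by
$\alpha|_{U_i}$ thus lie in $\bigcap_m k(U_i)^{p^m}=k$. So $\alpha$ is
constant on each $U_i$ in this case too. As $\alpha(o_i)=0$, we get
$\phi=0$.
\end{proof}

\section{The construction of $A^n(X)$ and base change}

Let $J$ and $\eta$ be as in proposition~\ref{key}, for any choice of $\pi$
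and $\Lambda$. For a regular homomorphism $\phi:\CH\to G$, let
$N_\phi\subset J$ be the scheme-theoretic kernel of $\phi\eta$.

\begin{thm}\label{existence}
Among the subgroup schemes $N_\phi$ there is a smallest one, $N$. The
group $A^n(X)=J/N$ satisfies theorem 1 {\rm(i)}, and $\varphi\circ\eta$ is
the quotient map.
\end{thm}

\begin{proof}
As $J$ is noetherian, there is a regular homomorphism $\varphi$ for which
$N=N_\varphi$ is minimal. By proposition~\ref{key} we may replace its
target by the closed subgroup $J/N$, and then $\varphi$ is surjective.

Let $\phi:\CH\to G$ be regular. The homomorphism $(\varphi,\phi)$ to
$J/N\times G$ is regular, and $N_{(\varphi,\phi)}=N\cap N_\phi$. By
minimality $N\subset N_\phi$, so $\phi\eta$ induces a homomorphism of
algebraic groups $h:J/N\to G$. The regular homomorphism $\phi-h\varphi$
vanishes on the image of $\eta$, and by proposition~\ref{key} it is zero.
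Finally, $h$ is unique because $\varphi$ is surjective.
\end{proof}

For an algebraically closed extension $K$ of $k$, the fixed field of
$\Aut(K/k)$ is $k$. Hence, for a $k$-vector space $E$, every
$\Aut(K/k)$-stable $K$-subspace of $E\otimes_kK$ is defined over $k$
(\cite[Ch.~V, \S10, no.~4]{Bou}). Applied to ideals, this shows that for a
$k$-variety $Y$ every stable closed subscheme of $Y_K$ is defined over $k$.
Taking graphs gives the same for invariant morphisms.

\begin{thm}\label{basechange}
Let $\alpha=\varphi\circ\gamma:U\to A^n(X)$. For every algebraically
closed $K\supset k$, the morphism $\alpha_K$ induces an isomorphism
$A^n(X_K)\to A^n(X)_K$.
\end{thm}

\begin{proof}
Write $\alpha':U_K\to A^n(X_K)$ for the universal morphism of $X_K$, with
the same base points.

Let $\sum n_ix_i\in R^n(X_K)$, and take $T$ as in lemma~\ref{spread}. The
closed subset of $U^m$ defined by $\sum n_i\alpha(x'_i)=0$ contains
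$T(k)$. Hence it contains $T$, and $\sum n_i\alpha_K(x_i)=0$. Thus
$\alpha_K$ kills $R^n(X_K)$, and $\alpha_K=h'\alpha'$ for a homomorphism
$h':A^n(X_K)\to A^n(X)_K$.

To invert $h'$ we descend $\alpha'$ to $k$. Apply proposition~\ref{key} to
$\pi_K$, taking for $\Lambda$ the good lines defined over $k$. The
resulting product of Jacobians has the form $J_K$, with $J$ defined over
$k$, and $\eta$ commutes with $\Aut(K/k)$. By theorem~\ref{existence},
$A^n(X_K)=J_K/N'$ for the smallest kernel $N'$.

An automorphism $\sigma\in\Aut(K/k)$ preserves $R^n(X_K)$. So the
conjugate morphism $\alpha'^{\sigma}$ again defines a regular
homomorphism, whose composite with $\eta$ is the quotient map
$J_K\to J_K/N'^{\sigma}$. Hence $N'\subset N'^{\sigma}$ for all $\sigma$,
and $N'$ is stable. It therefore comes from a subgroup scheme
$N_0\subset J$, and $A^n(X_K)=(J/N_0)_K$. The regular homomorphisms
defined by $\alpha'$ and $\alpha'^{\sigma}$ now have the same target and
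the same composite with $\eta$, so they are equal by
proposition~\ref{key}. Thus $\alpha'=(\alpha_0)_K$ for a morphism
$\alpha_0:U\to J/N_0$.

Since $R^n(X)\subset R^n(X_K)$, the morphism $\alpha_0$ kills $R^n(X)$.
So $\alpha_0=h\alpha$ for a homomorphism $h:A^n(X)\to J/N_0$. We have
$\alpha'=h_K\alpha_K$ and $\alpha_K=h'\alpha'$. The images of $\alpha'$
and $\alpha_K$ generate dense subgroups, so $h_K$ and $h'$ are inverse to
each other.
\end{proof}

\section{Chow groups of finite dimension}

\begin{defn}\label{fd}
The field $k$ is a \emph{universal domain} if it has uncountable
transcendence degree over its prime field, that is, if it is uncountable.
The group $CH^n(X)$ is \emph{finite dimensional} if, for some $m>0$, every
element of $\CH$ has the form $\gamma(x_1)+\cdots+\gamma(x_m)$ with
$x_i\in U$.
\end{defn}

From now on $k$ is a universal domain. Then, among countably many
constructible sets which cover an irreducible variety, one is dense. In
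particular a countable constructible set is finite.

A map $\rho$ from the points of a variety $Y$ to $CH^n(X)$ will be called
a \emph{family} if there are a surjective morphism of varieties
$q:Y'\to Y$, morphisms $g_1,\ldots,g_m:Y'\to U$ and integers $n_i$ such
that $\rho(q(y))=\sum n_i[g_i(y)]$. The map $\gamma$ is a family, and by
(\ref{onto}) so is $\eta_\ell$. The sum or difference of families on $Y_1$
and $Y_2$ is a family on $Y_1\times Y_2$. A map whose composite with a
surjective morphism is a family is itself a family. By a \emph{group
family} $(A,\rho)$ we mean a connected algebraic group $A$ with a
homomorphism $\rho:A(k)\to\CH$ which is a family.

The following lemma and the two claims after it adapt arguments of
\cite{R}, \cite{S} and \cite[\S7]{ESV}.

\begin{lemma}\label{countable} \
\begin{enumerate}
\item[(a)] The zero set of a family is a countable union of irreducible
locally closed subsets.
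\item[(b)] If $(A,\rho)$ is a group family, then $\ker\rho$ contains a
closed connected subgroup $H$ of countable index. Thus $(A/H,\rho)$ is a
group family with countable kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset U^m$ be the set where $\sum n_i[x_i]=0$. The variety $X$ is
defined over a countable algebraically closed subfield $k_0$. By
lemma~\ref{spread}, applied to $k_0\subset k$, the set $Z$ is a union of
constructible sets defined over $k_0$. There are only countably many of
these. The zero set in (a) is $q((g_1,\ldots,g_m)^{-1}(Z))$, so (a)
follows.

For (b), let $H$ be a closed connected subgroup of $A$ of largest
dimension contained in $\ker\rho$. If $Y\subset\ker\rho$ is irreducible
and locally closed, and $a\in Y$, then $Y-a$ generates a closed connected
subgroup $H'\subset\ker\rho$. By maximality $H+H'=H$, so $Y\subset a+H$.
Now apply (a).
\end{proof}

\begin{thm}\label{finite}
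Over a universal domain, $\varphi:\CH\to A^n(X)$ is bijective if and only
if $CH^n(X)$ is finite dimensional.
\end{thm}

\begin{proof}
If $\varphi$ is bijective, then $\eta:J(k)\to\CH$ is surjective, because
$\varphi\eta$ is. By (\ref{onto}) there are $m>0$ and a fixed class $c$
such that each element of the image of $\eta$ has the form
$\gamma(x_1)+\cdots+\gamma(x_m)-c$. Translating by $c$ shows that
$CH^n(X)$ is finite dimensional.

Conversely, let $CH^n(X)$ be finite dimensional, with $m$ as in \ref{fd}.

\begin{claim}\label{maximal}
There is a group family $(A,\rho)$ with countable kernel whose image
contains the image of $\eta_\ell$ for every good line $\ell$.
\end{claim}

\begin{proof}
Let $(A,\rho)$ be any group family with countable kernel. The set
\[
\{(a,x)\in A\times U^m;\ \rho(a)=\gamma(x_1)+\cdots+\gamma(x_m)\}
\]
maps onto $A$. By lemma~\ref{countable}(a) it contains an irreducible
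locally closed set which dominates $A$. The fibres of the latter over
$U^m$ are countable, hence finite, and so $\dim A\leq mn$.

We can therefore choose $(A,\rho)$ with $\dim A$ maximal. Given $\ell$,
apply lemma~\ref{countable}(b) to $(A\times J_\ell,\rho+\eta_\ell)$, and
call the quotient $A'$. The homomorphism $A\to A'$ has countable, hence
finite, kernel. By maximality it is surjective, so the image of
$\eta_\ell$ lies in that of $\rho$.
\end{proof}

Finite dimensionality will not be used again, so we are free to change the
base points.

\begin{claim}\label{section}
For a suitable choice of $(A,\rho)$ in \ref{maximal} and of the base
points, there are a dense open $V\subset U$ and a morphism $\mu:V\to A$
with $\rho\circ\mu=\gamma|_V$.
\end{claim}

\begin{proof}
Fix $y\in P$ and a component $U_i$. A general point $x\in U_i$ lies on
$B_\ell$ for a good line $\ell$ through $y$. By lemma~\ref{fibres}(a), the
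component of $B_\ell$ through $x$ contains a point $o$ of the finite set
$\pi^{-1}(y)\cap U_i$. Then $[x]-[o]$ lies in the image of $\eta_\ell$,
hence in that of $\rho$. By lemma~\ref{countable}(a) we can choose one of
these points $o$ as the base point $o_i$ in such a way that
\[
\{(x,a)\in U_i\times A;\ \rho(a)=\gamma(x)\}
\]
contains an irreducible locally closed set $\Gamma$ which dominates $U_i$.
The fibres of $\Gamma\to U_i$ are countable, so the closure $\bar\Gamma$
has dimension $n$.

Let $A$ act on $U_i\times A$ by translation, and let $\kappa$ be the
stabilizer of $\bar\Gamma$ in $\ker\rho$. It acts freely on a general
fibre of $\bar\Gamma\to U_i$, so it is finite. The set
\[
\Delta=\{a-a';\ (x,a),(x,a')\in\Gamma\text{ for some }x\}
\]
is constructible and lies in $\ker\rho$, so it is finite as well. For
$c\in\Delta$ not in $\kappa$, the set $\bar\Gamma\cap(\bar\Gamma+c)$ has
dimension $<n$ and does not dominate $U_i$. Therefore the general fibre of
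$\Gamma\to U_i$ lies in a single coset of $\kappa$.

Replace $A$ by $A/\kappa$, and $\Gamma$ by a dense locally closed subset
of its image. Now $\Gamma\to U_i$ is generically bijective, so
$k(\Gamma)/k(U_i)$ is purely inseparable. In characteristic zero $\Gamma$
is thus the graph of a rational map. In characteristic $p$ we have
$k(\Gamma)^{p^j}\subset k(U_i)$ for some $j$. Then the composite of
$\Gamma\to A$ with the Frobenius $A\to A^{(p^j)}$ comes from a rational
map on $U_i$. The Frobenius is a homomorphism which is bijective on
points, so we may replace $A$ by $A^{(p^j)}$.

In both cases we obtain $\mu$ on a dense open subset of $U_i$. These
replacements preserve the properties in \ref{maximal}. So we can treat
$U_1,\ldots,U_r$ in turn, composing the morphisms already found with the
quotient maps.
\end{proof}

Apply proposition~\ref{lift} with $M=\CH$ and $\phi={\rm id}$. It yields a
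regular homomorphism $\tilde\phi:\CH\to A$ with
$\rho\circ\tilde\phi={\rm id}$. In particular $\tilde\phi$ is injective.
By theorem~\ref{existence} it factors through the surjection $\varphi$,
which is therefore bijective.
\end{proof}

Theorems \ref{existence}, \ref{finite} and \ref{basechange} are parts (i),
(ii) and (iii) of theorem 1.

\end{document}
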